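\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\PA}{\mathrm{PA}}
\newcommand{\EA}{\mathrm{EA}}
\newcommand{\IS}[1]{\mathrm{I}\Sigma_{#1}}
\newcommand{\BS}[1]{\mathrm{B}\Sigma_{#1}}
\newcommand{\Sot}{\mathrm{S}^1_2}
\newcommand{\Ray}{\mathrm{Ray}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\BB}{\mathcal B}
\newcommand{\HH}{\mathcal H}

\title{Solid theories of low interpretability strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

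\begin{document}
\maketitle

\begin{abstract}
Gruza, Kołodziejczyk and Łełyk found solid theories strictly between $\IS n$ and $\PA$. Every model of their theories interprets a model of $\PA$, and they asked whether this is unavoidable.

We construct a single r.e.\ solid subtheory $T$ of $\PA$ such that, for every $n$, the theory $T+\IS n$ is $\Pi_{n+3}$-conservative over $\IS n+\exp$ and locally interpretable in it. Consequently, $T+\IS n$ is interpretable in $\IS{n+1}$ and has a model that interprets no model of $\PA$. This answers their question and a question of Pakhomov.

We also answer a question of Enayat by giving, in a larger language, a consistent finitely axiomatized solid sequential theory. It is interpretable in Robinson's arithmetic.
\end{abstract}

\section{Introduction}

The purpose of this paper is to show that solidity, a categoricity-like property of Peano Arithmetic, requires no logical strength.

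Roughly, a theory is \emph{solid} if, whenever one of its models $\MM$ interprets another model $\NN$ from which $\MM$ can be definably recovered, the two models are definably isomorphic. A solid theory is \emph{tight}: distinct extensions of it in the same language are never bi-interpretable. Visser \cite{V06} proved that $\PA$ is tight. Enayat \cite{E16} introduced solidity, established it for $\PA$, $\mathrm Z_2$ and $\mathrm{ZF}$, and asked whether these theories have proper solid subtheories. The usual fragments are not examples. No subtheory of $\PA$ of bounded quantifier complexity is tight \cite{EL24}, and similar results hold for set theories, most recently those of Glazer and Meadows \cite{GM}.

Gruza, Kołodziejczyk and Łełyk \cite[Theorem 4.1]{GKL} showed that for each $n$ some r.e.\ solid subtheory of $\PA$ contains $\IS n+\exp$ but not $\BS{n+1}$. They also arranged that the theory does not interpret $\PA$, and that it does not prove $\PA$ after the addition of true sentences of bounded complexity. To our knowledge these are the strongest results so far; see the accounts in \cite{EL26,E26}. Their theories are nevertheless strong, since each of their models has a definable cut satisfying $\PA$. Section 8 of \cite{GKL} accordingly lists the following questions.
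\begin{enumerate}[(1)]
\item Is there a solid theory between $\mathrm I\Delta_0+\exp$ and $\PA$ with a model in which no model of $\PA$ is interpretable?
\item (Enayat) Can a consistent sequential theory be both solid and finitely axiomatizable?
\item (Pakhomov) Does some $\IS n$ interpret a solid sequential theory?
\end{enumerate}

We answer all three positively. Our main result, Theorem \ref{main}, gives solid theories $T_n$ between $\IS n+\exp$ and $\PA$ that are $\Pi_{n+3}$-conservative over $\IS n+\exp$ and locally interpretable in it. For local interpretability this is optimal. It implies the results of \cite{GKL} just quoted and settles (1) and (3). For global interpretability we obtain the upper bound $\IS{n+1}$, and we have not been able to decide whether $\IS n+\exp$ suffices. In a larger language this gap disappears: Theorem \ref{finite} shows that every finitely axiomatized sequential theory is mutually interpretable with a finitely axiomatized solid sequential one. This settles (2).

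From \cite{GKL} we take the idea of an axiom system saying that either $\PA$ holds or the universe can be reconstructed from a cut. We also follow \cite{EL24,GKL} in using the definable hulls of Paris, Kirby and Lessan for the reconstruction. In \cite{GKL} the cut is recognized as the shortest definable one, which forces it to satisfy $\PA$. We recognize a cut by its size instead: it is the shortest cut that can be mapped onto the universe by a formula of a given length. This was suggested by Kaye's cardinality scheme \cite{K95}, which \cite{GKL} uses for a different purpose. The finitely axiomatized example rests on another method, the support arguments familiar from Fraenkel's permutation models.

Section \ref{prelim} collects the known facts that we use. Section \ref{ground} shows how to code a definable hull in one of its cuts. The two theorems are proved in Sections \ref{below} and \ref{fin}, and Section \ref{concl} states what remains open.

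\section{Preliminaries}\label{prelim}

\subsection{Interpretations and solidity}

We follow the conventions of \cite{GKL}. Languages are finite. Interpretations are one-dimensional and may translate equality by an equivalence relation. In structures, definitions and interpretations may use parameters. Interpretations between theories are parameter-free unless we say otherwise. A theory is \emph{locally interpretable} in $W$ if each of its finite subtheories is interpretable in $W$. A theory is \emph{sequential} if some formula $x\in y$ provably satisfies, on the whole universe, the axioms of empty set and adjunction; extensionality is not required.

A theory $V$ is \emph{solid} if the following holds for all $\MM,\NN,\MM'\vDash V$. If $\NN$ is interpreted in $\MM$, $\MM'$ is interpreted in $\NN$, and there is an $\MM$-definable isomorphism $\iota\colon\MM\to\MM'$, then there is an $\MM$-definable isomorphism $\MM\to\NN$. Solidity passes to extensions in the same language.

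Formulas are written with $\neg,\wedge,\vee,\to,\exists,\forall$. The \emph{length} of a formula is its number of symbols, each variable counting as one symbol. Up to renaming variables there are finitely many formulas of each length. Translating through a fixed interpretation multiplies length by at most a constant.

Let $\Sot$ be Buss's bounded arithmetic, which is finitely axiomatizable and interpretable in Robinson's $\mathrm Q$ \cite{HP}. Let $\Con_r(V)$ express consistency with respect to proofs using formulas with at most $r$ quantifier alternations.

\begin{fact}[\cite{P85,V18,V19}]\label{existence}
\begin{enumerate}[(a)]
\item If $V$ is r.e.\ and $W\supseteq\IS1$ proves the consistency of each finite subtheory of $V$, then $W$ interprets $V$.
\item Let $V$ be finitely axiomatized and $r$ sufficiently large. Then $\Sot+\Con_r(V)$ interprets $V$. If $V$ is sequential, then $V$ interprets $\Sot+\Con_r(V)$.
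\end{enumerate}
\end{fact}

Part (b) lets us eliminate parameters. Suppose that $V$ and $W$ are finitely axiomatized, $W$ is sequential, and $W$ interprets $V$ with parameters. Translation of proofs gives $\Sot\vdash\Con_{r'}(W)\to\Con_r(V)$ for a suitable $r'$. Hence $W$ interprets $V$ without parameters.

\subsection{Arithmetic}

Write $A_n$ for $\IS n+\exp$ and $\EA$ for $A_0$. Put $2_0(x)=x$ and $2_{k+1}(x)=2^{2_k(x)}$. We use the following standard facts \cite{HP,K91}. The theory $A_n$ is finitely axiomatizable and $\Pi_{n+2}$-axiomatizable. It proves that bounded $\Pi_n$-definable sets are coded. It does not prove the $\Pi_{n+3}$-axiomatized theory $\BS{n+1}$, even together with all true $\Pi_{n+2}$ sentences. The theory $\IS{n+1}$ proves $\Con(A_n)$ and strong $\Sigma_{n+1}$-collection. The graph of exponentiation and the Ackermann membership relation are $\Delta_0$.

A \emph{cut} is a nonempty initial segment closed under successor, possibly the whole model. It is \emph{multiplicative} if it is closed under multiplication, and we then also regard it as a substructure. A \emph{partial surjection} from $X$ to $Y$ is a function with domain contained in $X$ and range $Y$.

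\begin{fact}[Solovay, Pudlák; see \cite{P85,HP}]\label{cuts}
\begin{enumerate}[(a)]
\item For each formula $C$ and each $K\in\omega$ there is a formula $I$ such that $\EA$ proves: if $C$ defines a cut, then $I$ defines a multiplicative cut and $2_K(x)\in C$ for all $x\in I$. Parameters are allowed.
\item If $\MM\vDash\EA$ interprets $\NN\vDash\EA$, then there is an $\MM$-definable embedding of a definable multiplicative cut of $\MM$ onto an initial segment of $\NN$.
\end{enumerate}
\end{fact}

\section{Groundwork}\label{ground}

Throughout this section $n\in\omega$ is fixed.

\subsection{Hulls of cuts}

The partial satisfaction predicates give a $\Pi_n$ formula $\theta$ with the following property. From each $\Sigma_{n+1}$ formula $\psi(x,p,y)$ one can compute $e\in\omega$ such that
\[A_n\vdash\psi(x,p,y)\leftrightarrow\exists w\,\theta(\langle e,x\rangle,p,\langle y,w\rangle).\]
Let $\mu_p(u)$ be the least $v$ with $\theta(u,p,v)$, if there is one, and let $\nu_p(u)$ be its first coordinate. Over $A_n$, both partial functions have $\Sigma_{n+1}$ graphs.

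The \emph{table for $(t,p)$} is the sequence of length $t$ whose $u$-th entry is $\mu_p(u)+1$ if $\mu_p(u)$ is defined, and $0$ otherwise. It need not exist. Let $C_n$ be the set of $t$ such that the table for $(t,p)$ exists for every $p$. Then $A_n$ proves that $C_n$ is a cut, and $\IS{n+1}$ proves that it is the whole universe.

For the rest of the section, suppose that $\BB\vDash A_n$, that $g\in\BB$ is the table for $(b,p)$, and that $\kappa$ is a multiplicative cut of $\BB$ with $b\notin\kappa$. The cut need not be definable. Put
\[\HH=\mathrm{Hull}(\BB,\kappa,p):=\{\nu_p(u): u\in\kappa,\ \nu_p(u)\text{ is defined}\}.\]

\begin{lemma}\label{hull}
\begin{enumerate}[(a)]
\item $\kappa\cup\{p\}\subseteq\HH\preccurlyeq_{n+1}\BB$ and $\HH\vDash A_n$.
\item For $t\in\HH$, the table for $(t,p)$ exists in $\HH$ if and only if $t\in\kappa$. In that case it equals $g{\restriction}t$.
\end{enumerate}
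\end{lemma}

\begin{proof}
(a) The formulas $y=x$ and $y=p$ show that $\kappa\cup\{p\}\subseteq\HH$. A $\Sigma_{n+1}$ condition on $y$ with parameters $\nu_p(u_1),\dots,\nu_p(u_r)$ can be rewritten as one with parameters $p$ and $\langle u_1,\dots,u_r\rangle$. Since $\kappa$ is closed under pairing, a condition with parameters in $\HH$ that has a solution in $\BB$ has one in $\HH$. The Tarski--Vaught test gives $\HH\preccurlyeq_{n+1}\BB$. Thus $\Pi_{n+2}$ statements pass from $\BB$ to $\HH$, and $\HH\vDash A_n$.

(b) By (a), $\mu_p$ is absolute between $\HH$ and $\BB$. Let $t\in\kappa$. Using $g$, let $w$ be the largest value of $\mu_p$ on $[0,t)$, or $0$ if there is none. Then $w\in\HH$. In $\HH$, bounded $\Pi_n$-comprehension with bound $w$ produces the table for $(t,p)$, and its entries are those of $g{\restriction}t$. If $t\in\HH\setminus\kappa$, every element of $\HH$ would be smaller than some entry of a table for $(t,p)$. So $\HH$ contains no such table.
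\end{proof}

\subsection{Coding a hull in a cut}

Assume in addition that $b\in\HH$, and fix a standard $k\ge2$. Let $\beta=b+1$. For $u<b$, let $z_u=\nu_p(u)$ if this is defined and smaller than $b$, and let $z_u=b$ otherwise. In $\BB$, use $g$ to compute
\[\ell_t=(n+1)\beta^b+\sum_{u<t}z_u\beta^{b-1-u}\quad(t\le b),\qquad z=\ell_b.\]
Thus the digits of $z$ in base $\beta$ are $n+1,z_0,\dots,z_{b-1}$. Since $b$ is nonstandard, $\beta^b\le z<\beta^{b+1}\le2_2(b)$. Define
\[J=\{x\in\HH:x\le z\},\qquad\kappa^+=\{x\in\HH:x\le2_k(z)\}.\]
If $L(x)$ denotes the least $j$ with $x\le2_k(j)$, then for $x\in\HH$ we have
\begin{equation}\label{log}
x\in\kappa^+\iff L(x)\in J.
\end{equation}

\begin{lemma}\label{coding}
\begin{enumerate}[(a)]
\item $\kappa^+$ is a multiplicative cut of $\HH$ that contains $b$ but not $2_{k+2}(b)$.
\item The cut $\kappa$ and the number $n$ are defined in the structure $\kappa^+$ by parameter-free formulas computable from $k$ alone.
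\item From $n$, $k$ and a formula $\psi(\bar x,y)$ one can compute a formula $\psi^{[n,k]}(\bar x)$ such that, for all $\bar x\in\kappa^+$,
\[\HH\vDash\psi(\bar x,p)\iff\kappa^+\vDash\psi^{[n,k]}(\bar x).\]
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that for $t\in\HH$ with $t\le b$,
\begin{equation}\label{prefix}
\ell_t\in\HH\iff t\in\kappa.
\end{equation}
If $t\in\kappa$, then $\ell_t$ is computed from $b$ and $g{\restriction}t$, both of which lie in $\HH$. Suppose that $t\notin\kappa$ and $\ell_t\in\HH$. By the pigeonhole principle in $\HH$, some $a<b$ in $\HH$ differs from the digits of $\ell_t$ in the positions $u=0,\dots,b-2$. Write $a=\nu_p(u)$ with $u\in\kappa$. Then $u<t$, $u\le b-2$ and $z_u=a$, a contradiction.

(a) By \eqref{prefix}, $z\notin\HH$, so $J$ is closed under successor. Now use \eqref{log} and the inequality $2_k(j)^2\le2_k(j+1)$. The remaining claims follow from $b\le z<2_2(b)$.

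(b) In $\kappa^+$, the set $J$ consists of those $j$ for which $2_k(j)$ exists. The number $b$ is the largest $c$ with $(c+1)^c\in J$, and $n+1$ is the largest $c$ with $c\beta^b\in J$. Further, $\ell_t$ is the unique multiple $x$ of $\beta^{b-t}$ with $x\le z<x+\beta^{b-t}$. By \eqref{prefix}, the condition
\[t\le b\ \wedge\ \beta^{b-t}\mid x\ \wedge\ x\in J\ \wedge\ x+\beta^{b-t}\notin J\]
therefore defines $\{(t,\ell_t):t\in\kappa\}$ in $\kappa^+$. So $\kappa^+$ defines $\kappa$, and also the map $u\mapsto z_u$ on $\kappa$.

(c) Let $D=\kappa\cap\operatorname{dom}\nu_p$. For each quantifier-free $\chi(\bar x,p)$ there is $e\in\omega$ with the following property: $\nu_p(\langle e,\langle\bar u\rangle\rangle)$ is $0$ if all $\nu_p(u_j)$ are defined and satisfy $\chi$, and is undefined otherwise. For $\bar u\in\kappa$ this can be read from the digit $z_{\langle e,\langle\bar u\rangle\rangle}$. Hence $\kappa^+$ defines $D$ and the preimages under $\nu_p\colon D\to\HH$ of the atomic relations of $(\HH,p)$. As this map is onto, $\kappa^+$ defines the preimage of every relation that is parameter-free definable in $(\HH,p)$.

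It remains to define the relation $\nu_p(u)=x$ for $u\in D$ and $x\in\kappa^+$. Let $E_s(u,x)$ mean that $\nu_p(u)=x<2_s(b)$. Then $E_0(u,x)$ is equivalent to $z_u=x<b$. By extensionality of Ackermann membership in $\HH$, the relation $E_{s+1}(u,x)$ holds exactly when both of the following do:
\begin{itemize}
\item for every $x'\in x$ there is $u'\in D$ with $\nu_p(u')\in\nu_p(u)$ and $E_s(u',x')$;
\item for every $u'\in D$ with $\nu_p(u')\in\nu_p(u)$ there is $x'\in x$ with $E_s(u',x')$.
\end{itemize}
So each $E_s$ is definable in $\kappa^+$, and by (a) the required relation is $E_{k+2}$. All these definitions were obtained effectively and do not depend on $\BB,\kappa,b,p$.
\end{proof}

\subsection{Counting quantifiers}

A relation $R$ on a cut $I$ of a model $\mathcal A\vDash\EA$ has \emph{level $r$ over $\mathcal A$} if there are a relation $S$ coded in $\mathcal A$ and quantifiers $Q_1,\dots,Q_r$ such that, for $\bar x\in I$,
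\[R(\bar x)\iff Q_1y_1\in I\ \dots\ Q_ry_r\in I\ S(\bar x,\bar y).\]

\begin{lemma}\label{lower}
If a relation on $\kappa^+$ has level $r+1$ over $\HH$, then its restriction to $\kappa$ has level $r$ over $\BB$.
\end{lemma}

\begin{proof}
Passing to the complement if necessary, assume that the definition ends with $\exists y\in\kappa^+\,S(\bar x,\bar y,y)$. For $\bar x,\bar y\in\HH$, the least $y\in\BB$ with $S(\bar x,\bar y,y)$ belongs to $\HH$ if it exists. So the last quantifier can be replaced by $\exists y\le2_k(z)$, evaluated in $\BB$.

Replace each remaining $y_j$ by $\nu_p(u_j)$, where $u_j$ ranges over those elements of $\kappa$ for which $\nu_p(u_j)$ is defined and at most $2_k(z)$. Move these side conditions into the matrix. Since $g$ determines $\nu_p$ on $[0,b)$, the new matrix is coded in $\BB$ for arguments below $b$.
\end{proof}

By Lemma \ref{coding}, $\kappa^+$ defines a partial surjection from $\kappa$ to $\kappa^+$. The next lemma shows that every such definition needs many quantifiers.

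\begin{lemma}\label{card}
If $2r+1\le k$ and $a\in\kappa^+$, then no partial surjection from $[0,a)$ to $\kappa^+$ has a graph of level $r$ over $\HH$.
\end{lemma}

\begin{proof}
Let $R(x,y)$ have level $r$, with matrix $S$, and put $d=\beta^{b+1}$. In $\HH$ define, for $s=0,\dots,r$, a colouring $\tau_s$ of the $(r+2-s)$-tuples of numbers at most $2_k(d)$. Let $\tau_0$ be the truth value of $S$, and put
\[\tau_{s+1}(\bar v)=\{(L(w),\tau_s(\bar v,w)):w\le2_k(d)\}.\]
These colourings are coded in $\HH$. We have $L(w)\le d$, and $2^{(d+1)X}\le2_2(X)$ for $X\ge d$. Hence the colours of $\tau_s$ can be coded by numbers below $2_{2s}(d)$. In particular, $\tau_r$ has at most $N:=2_{2r}(d)$ colours. Since $N\le2_{2r+1}(\beta^b)$, we have $N\in\kappa^+$.

By \eqref{log}, the colour $\tau_{s+1}(\bar v)$ determines the set $\{\tau_s(\bar v,w):w\in\kappa^+\}$: take the second coordinates of those pairs whose first coordinate lies in $J$. By external induction on $s$, for $\bar v\in\kappa^+$ the colour $\tau_s(\bar v)$ determines the truth value at $\bar v$ of the subformula with $s$ quantifiers. Thus $\tau_r(x,y)$ determines $R(x,y)$.

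Suppose that $R$ is the graph of a partial surjection from $[0,a)$ to $\kappa^+$, and let $c=aN+1\in\kappa^+$. Call $(x,y)\in[0,a)\times[0,c)$ \emph{isolated} if no other $y'<c$ satisfies $\tau_r(x,y')=\tau_r(x,y)$. The isolated pairs form a coded set of size at most $aN$. Since $R$ is a function, each pair in $R$ with $y<c$ is isolated. So every $y<c$ occurs in an isolated pair, contrary to the pigeonhole principle in $\HH$.
\end{proof}

\section{A weak solid subtheory of PA}\label{below}

\begin{theorem}\label{main}
There is an r.e.\ solid theory $T$ with $\EA\subseteq T\subseteq\PA$ such that, for every $n$, the solid theory $T_n:=T+\IS n$ is
\begin{enumerate}[(a)]
\item $\Pi_{n+3}$-conservative over $\IS n+\exp$, and
\item locally interpretable in $\IS n+\exp$.
\end{enumerate}
\end{theorem}

We first build models by iterating the construction of Section \ref{ground}, and then let $T$ record their properties.

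\paragraph{Construction of the models.}
Let $k_1,k_2,\dots$ be integers greater than $1$, to be chosen later. Fix $n$ and $m\ge2$, and put $K=\sum_{1\le i<m}(k_i+2)$. The input of the construction is
\begin{equation}\label{input}
\BB\vDash A_n,\quad p\in\BB,\quad\text{a multiplicative cut $\kappa$ of $\BB$},\quad b\in\BB\setminus\kappa\text{ with }2_K(b)\in C_n^{\BB}.
\end{equation}
Put $b_m=b$ and $b_i=2_{k_i+2}(b_{i+1})$ for $1\le i<m$. All $b_i$ lie in $C_n^{\BB}$, so in $\BB$ we can define
\[p_1=p,\qquad g_i=\text{the table for }(b_i,p_i),\qquad p_{i+1}=\langle p_i,g_i,b_{i+1}\rangle.\]
Start with $\BB_m=\BB$ and $\kappa_m=\kappa$. For $i=m-1,\dots,1$, put
\[\BB_i=\mathrm{Hull}(\BB_{i+1},\kappa_{i+1},p_{i+1}),\qquad\kappa_i=(\kappa_{i+1})^+.\]
Here $(\kappa_{i+1})^+$ is formed with $k=k_i$ and with the number $z=z^{(i+1)}$ computed from $g_{i+1}$.

The hypotheses of Section \ref{ground} hold at each step. Indeed, $\BB_i$ contains $p_{i+1}$, and hence $b_{i+1}$, $p_i$, $g_i$ and $b_i$. By $\Sigma_{n+1}$-elementarity, $g_i$ is the table for $(b_i,p_i)$ in $\BB_i$. By Lemma \ref{coding}(a), $\kappa_i$ is a multiplicative cut of $\BB_i$ that omits $b_i$. The output of the construction is
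\[\MM=\mathrm{Hull}(\BB_1,\kappa_1,p).\]

Let $F_1=\nu_{p_1}{\restriction}\kappa_1$ and $F_{i+1}=F_i\circ(\nu_{p_{i+1}}{\restriction}\kappa_{i+1})$, composed as partial functions. Since $\kappa_i\subseteq\BB_i=\nu_{p_{i+1}}[\kappa_{i+1}]$, each $F_i$ is a partial surjection from $\kappa_i$ to $\MM$.

We say that a parameter-free translation $\mathsf K$ \emph{describes} a partial surjection $F$ from a multiplicative cut $I$ to $\MM$ if, in the structure $I$, it defines the domain of $F$ and the $F$-preimages of equality, the order and the graphs of the operations. In that case $F$ induces an isomorphism $I^{\mathsf K}\to\MM$.

\begin{lemma}\label{tower}
We have $p\in\MM\preccurlyeq_{n+1}\BB$ and $\MM\vDash A_n+\neg\IS{n+1}$. Moreover, for $1\le i<m$:
\begin{enumerate}[(a)]
\item $\kappa_i$ is a multiplicative cut of $\MM$ that is not closed under exponentiation.
\item $\kappa_i$ and $F_i$ are defined in $\MM$ by formulas $\delta_{n,i}(x,p)$ and $\varphi_{n,i}(u,x,p)$ computable from $n,i,k_1,\dots,k_{i-1}$.
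\item $F_i$ is described by a translation $\mathsf K_{n,i}$ computable from $n,i,k_1,\dots,k_i$.
\item Every cut of $\MM$ defined by a formula with fewer than $i$ quantifiers includes $\kappa_i$.
\item If $2r+1\le k_i$ and $a\in\kappa_i$, then no formula with at most $r$ quantifiers defines in $\MM$ a partial surjection from $[0,a)$ to $\kappa_i$.
\end{enumerate}
The formulas in (b) and (c) do not depend on $m$ or on the input. Those in (d) and (e) may have parameters.
\end{lemma}

\begin{proof}
Lemma \ref{hull}(a) gives $p\in\MM\preccurlyeq_{n+1}\BB$ and $\MM\vDash A_n$. The cut $\kappa_1$ is an initial segment of $\MM$, and $\kappa_{i+1}$ is an initial segment of $\kappa_i$. So (a) follows from Lemma \ref{coding}(a). In particular $\kappa_1\ne\MM$. By Lemma \ref{hull}(b) some table is missing from $\MM$, so $\MM\vDash\neg\IS{n+1}$.

(b) Let $\delta_{n,1}(x,p)$ say that the table for $(x,p)$ exists, and let $\varphi_{n,1}$ be $\delta_{n,1}(u,p)\wedge\nu_p(u)=x$. By Lemma \ref{coding}, the structure $\kappa_i$ defines $\kappa_{i+1}$ and the relation $\nu_{p_{i+1}}(u)=y$ on $\kappa_i$, by parameter-free formulas computable from $n$ and $k_i$. Relativize these formulas to $\delta_{n,i}$ and compose the second with $\varphi_{n,i}$. This gives $\delta_{n,i+1}$ and $\varphi_{n,i+1}$.

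(c) Define coded partial functions $f_i$ in $\BB$ as follows. Let $f_1=\nu_{p_1}{\restriction}[0,b_1)$. Let $f_{i+1}(u)=f_i(\nu_{p_{i+1}}(u))$ for those $u<b_{i+1}$ for which this is defined and $\nu_{p_{i+1}}(u)\le2_{k_i}(z^{(i+1)})$. Then $f_i{\restriction}\kappa_i=F_i$. The function $f_i$ is obtained from $g_1,\dots,g_i$, and hence from $p_{i+1}$, by an elementary function depending only on $n,i,k_1,\dots,k_{i-1}$. Thus $f_i\in\BB_i$, and the $f_i$-preimages of the atomic relations are definable in $\BB_i$ from $p_{i+1}$. Apply Lemma \ref{coding}(c) to these definitions.

For (d) and (e), let $R$ be defined in $\MM$ by a formula with at most $r$ quantifiers. Put the formula in prenex form and replace each quantified variable by $f_i(u)$, with $u$ ranging over $\kappa_i\cap\operatorname{dom}f_i$. Since $\MM$ is a substructure of $\BB_i$ and $f_i\in\BB_i$, the restriction of $R$ to $\kappa_i$ has level $r$ over $\BB_i$. Lemma \ref{card} now gives (e).

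If $X$ is a cut as in (d), then $X\cap\kappa_1$ has level $i-1$ over $\BB_1$. After $i-1$ applications of Lemma \ref{lower}, we find that $X\cap\kappa_i=Y\cap\kappa_i$ for a set $Y$ coded in $\BB_i$. The least number outside $Y$ cannot lie in $\kappa_i$, because $X$ is a cut. So $\kappa_i\subseteq X$.
\end{proof}

\paragraph{Construction of $T$.}
The formulas in Lemma \ref{tower}(b) do not depend on $k_i$, so we can choose $k_i$ much larger than their length. Let $\alpha_n$ be a sentence axiomatizing $A_n+\neg\IS{n+1}$. These sentences are pairwise inconsistent. Given $k_1,\dots,k_{i-1}$, put
\[\delta_i=\bigvee_{n\le i}(\alpha_n\wedge\delta_{n,i}),\qquad\varphi_i=\bigvee_{n\le i}(\alpha_n\wedge\varphi_{n,i}).\]
Let $s_i$ be the sum of the lengths of $\delta_i$ and $\varphi_i$, and set $k_i=2is_i+1$. Define a translation $\mathsf K_i$ by cases: for each $n\le i$, it acts as $\mathsf K_{n,i}$ if the formula of Lemma \ref{coding}(b) for $k=k_i$ defines the number $n$.

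Let $\sigma_i$ be the sentence saying that for some $p$, the set $\kappa$ defined by $\delta_i(x,p)$ and the relation $F$ defined by $\varphi_i(u,x,p)$ have the following properties.
\begin{enumerate}[(i)]
\item $\kappa$ is a multiplicative cut that is not closed under exponentiation.
\item $F$ is a partial surjection from $\kappa$ to the universe, and $\mathsf K_i$ describes it.
\item $\kappa$ is included in every cut defined, with parameters, by a formula of length less than $i$.
\item No formula of length at most $is_i$ defines, with parameters, a partial surjection from an interval $[0,a)$ with $a\in\kappa$ to $\kappa$.
\end{enumerate}
Finally, put
\[T=\EA+\{\IS{i+1}\vee\sigma_i:i\ge1\}.\]
This is an r.e.\ subtheory of $\PA$. By Lemma \ref{tower}, the output of the construction satisfies $\sigma_i$ whenever $\max(n,1)\le i<m$. It satisfies $\IS{i+1}$ for $i<n$. Hence it is a model of
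\[T_{n,m}:=A_n+\{\IS{i+1}\vee\sigma_i:1\le i<m\}.\]

\paragraph{Verification of the properties of $T$.}

\begin{lemma}\label{solid}
$T$ is solid.
\end{lemma}

\begin{proof}
Let $\MM,\NN,\MM'\vDash T$ and $\iota$ be as in the definition of solidity. A model of $T$ that does not satisfy $\PA$ satisfies $\sigma_i$ for all large $i$. In such a model, (iii) shows that any given definable cut includes the cut provided by $\sigma_i$ once $i$ is large.

Fact \ref{cuts}(b) gives an $\MM$-definable embedding $h$ of a cut $I$ of $\MM$ onto an initial segment of $\NN$. It also gives an $\NN$-definable embedding $h'$ of a cut $I'$ of $\NN$ onto an initial segment of $\MM'$. The set
\[I_0=\{x\in I:\ \forall y\le x\ (h(y)\in I'\wedge h'(h(y))=\iota(y))\}\]
is a definable cut of $\MM$. There are four cases.

$1^\circ$ Both $\MM$ and $\NN$ satisfy $\PA$. Then the solidity of $\PA$ \cite{E16} applies.

$2^\circ$ Only $\MM$ satisfies $\PA$. Take a cut $\lambda\subseteq I'$ provided by some $\sigma_i$ in $\NN$. Then $\iota^{-1}h'[\lambda]$ is a definable cut of $\MM$, so it is all of $\MM$. Thus $\lambda\cong\MM\vDash\exp$, contrary to (i).

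$3^\circ$ Only $\NN$ satisfies $\PA$. Take a cut $\kappa\subseteq I_0$ provided by some $\sigma_i$ in $\MM$. The set $\iota[\kappa]$ is definable in $\MM'$, so $h[\kappa]=(h')^{-1}\iota[\kappa]$ is a definable cut of $\NN$. Thus $\kappa\cong\NN\vDash\exp$, again contrary to (i).

$4^\circ$ Neither satisfies $\PA$. For large $i$, the sentence $\sigma_i$ provides $\kappa\subseteq I_0$ and $F$ in $\MM$, and $\lambda\subseteq I'$ and $G$ in $\NN$. Both $h[\kappa]$ and $\lambda$ are initial segments of $\NN$. We claim that they coincide if $i$ is large enough.

Suppose that $\lambda\subsetneq h[\kappa]$, and choose $a\in\kappa$ with $h(a)\notin\lambda$. Let $\pi$ be the partial surjection from $\NN$ to $\MM$ that sends a representative of $\iota(x)$ to $x$. It is $\MM$-definable. The function $\pi\circ G\circ h$ maps part of $[0,a)$ onto $\MM$. Keeping only the values in $\kappa$, we obtain an $\MM$-definable partial surjection from $[0,a)$ to $\kappa$.

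Suppose that $h[\kappa]\subsetneq\lambda$, and choose $a\in\lambda\setminus h[\kappa]$. The function $F'=\iota F\iota^{-1}$ is defined in $\MM'$ by $\varphi_i$, so it is $\NN$-definable. It is onto $\MM'$, and its domain lies in $\iota[\kappa]=h'h[\kappa]\subseteq h'[[0,a)]$. Hence $(h')^{-1}\circ F'\circ h'$ maps part of $[0,a)$ onto $I'$. Keeping only the values in $\lambda$, we obtain an $\NN$-definable partial surjection from $[0,a)$ to $\lambda$.

In both situations the defining formula is assembled, in a way independent of $i$, from fixed formulas and from $\delta_i$, $\varphi_i$ and their translations through the two given interpretations. Its length is therefore at most $cs_i$ for a constant $c$ independent of $i$. For $i\ge c$ this contradicts (iv), in $\MM$ or in $\NN$ respectively. The claim follows.

So $h$ restricts to an isomorphism $\kappa\to\lambda$. Since $\mathsf K_i$ has no parameters, $h$ induces an isomorphism $\kappa^{\mathsf K_i}\to\lambda^{\mathsf K_i}$. By (ii), the rule $F(u)\mapsto G(h(u))$ gives an isomorphism $\MM\to\NN$, and it is $\MM$-definable.
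\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In view of Lemma \ref{solid}, it remains to prove (a) and (b).

(a) Suppose that $A_n+\exists x\,\psi(x)$ is consistent, where $\psi$ is $\Pi_{n+2}$. Fix $m\ge2$. The cut $C_n$ contains all standard numbers. So by compactness there are $\BB\vDash A_n$, an element $p$ with $\BB\vDash\psi(p)$, and a nonstandard $b$ with $2_K(b)\in C_n^{\BB}$. Run the construction with $\kappa=\omega$. Its output satisfies $T_{n,m}$, and it satisfies $\psi(p)$ by $\Sigma_{n+1}$-elementarity. As $m$ was arbitrary, $T_n+\exists x\,\psi(x)$ is consistent.

(b) Fix $m\ge2$ and take $p=0$. The construction has a standard finite number of steps, so its output is uniformly definable in $(\BB,\kappa,b)$. By the remark after Fact \ref{existence}, it suffices to interpret an input \eqref{input} in each model of $A_n$, uniformly and with parameters.

Work in a model of $A_n$. By Fact \ref{cuts}(a), there is a definable multiplicative cut $I$ with $2_K[I]\subseteq C_n$. Fix finitely many induction axioms that axiomatize $\IS{n+2}$ over $\PA^-$.

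If one of them fails in the structure $I$, we obtain a definable cut properly contained in $I$. Shorten it to a multiplicative cut $\kappa$, choose $b\in I\setminus\kappa$, and let $\BB$ be the given model.

Otherwise $I\vDash\IS{n+2}$. This theory proves $\Con(\IS{n+1})$. By the formalized second incompleteness theorem, it proves the consistency of $\IS{n+1}+\neg\Con(\IS{n+1})$. By Fact \ref{existence}(a), $I$ uniformly interprets a model $\BB$ of the latter theory. In $\BB$ the cut $C_n$ is the whole universe and $\IS{n+2}$ fails. So we obtain $\kappa$ and $b$ as in the previous paragraph, with $\BB$ in place of $I$.
\end{proof}

\begin{corollary}\label{cor}
For every $n$:
\begin{enumerate}[(a)]
\item $T_n$ is interpretable in $\IS{n+1}$.
\item $T_n$ has a model that interprets no model of $\IS{n+1}$, and hence no model of $\PA$.
\item $T_n$ does not prove $\BS{n+1}$. For no $k$ does $T_n$ together with all true $\Pi_k$ sentences prove $\PA$.
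\end{enumerate}
\end{corollary}

\begin{proof}
For each finite $V\subseteq T_n$, Theorem \ref{main}(b) gives $\IS1\vdash\Con(A_n)\to\Con(V)$. So $\IS{n+1}\vdash\Con(V)$, and Fact \ref{existence}(a) gives (a).

Suppose that (b) fails. By compactness, some finite $V\subseteq T_n$ proves that one of finitely many translations defines, with suitable parameters, a model of $\IS{n+1}$. Then $\IS1\vdash\Con(V)\to\Con(\IS{n+1})$. Hence $\IS{n+1}$ proves its own consistency, which is impossible.

For (c), let $n'\ge n$. By Theorem \ref{main}(a), the theory $T_{n'}\supseteq T_n$ does not prove $\BS{n'+1}$, even together with all true $\Pi_{n'+2}$ sentences.
\end{proof}

\begin{remark}
A stricter version of solidity \cite{EL24} forbids new parameters in the isomorphism $\MM\to\NN$. If $p$ is fixed to be $0$ in every $\sigma_i$, the proof of Lemma \ref{solid} gives this version, because $h$ uses only the parameters of the interpretation of $\NN$. Theorem \ref{main}(b) and Corollary \ref{cor}(a),(b) hold for the modified theory with the same proofs.
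\end{remark}

\section{A finitely axiomatized solid theory}\label{fin}

By \cite{EL24}, no finitely axiomatized subtheory of $\PA$ is solid. We now show that finitely many axioms suffice once objects other than numbers are allowed. This section is independent of Sections \ref{ground} and \ref{below}.

\begin{theorem}\label{finite}
There is a finitely axiomatized solid sequential theory $\Ray$, with a sort of numbers, that has the following property. For every extension $V$ of $\Sot$ in the language of $\Sot$, the theory $\Ray+V$, where $V$ is imposed on the numbers, is conservative over $V$ and interpretable in $V$.

In particular, $\Ray$ is consistent and interpretable in $\mathrm Q$. Moreover, every finitely axiomatized sequential theory is mutually interpretable with a finitely axiomatized solid sequential theory.
\end{theorem}

We add indistinguishable points, so that the arithmetic can be recovered from finite sets of points. A pure set of points would not give definable isomorphisms, because one point can be deleted from it; compare \cite[Section 6.1]{GKL}. We therefore also add infinite sequences of points, which absorb finite discrepancies.

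\paragraph{Construction of $\Ray$.}
In a model of $\Sot$, call a number \emph{short} if it is the binary length of some number. The short numbers form a multiplicative cut. A set of short numbers is \emph{coded} if it is the set of positions of the digit $1$ in some number. An \emph{eventual shift} is an injection $s$ of the short numbers into themselves such that, for some short $a$ and $a'$, the restriction $s{\restriction}[0,a)$ is a coded sequence and $s(a+x)=a'+x$ for all short $x$. Each eventual shift is specified by a number, so we can quantify over them.

The universe of $\Ray$ is partitioned by unary predicates into \emph{numbers}, \emph{points}, \emph{rays} and \emph{pairs}. The language has the arithmetical symbols, a relation $\rho(x)=u$, and a relation connecting a pair with its components. The axioms are as follows.
\begin{enumerate}[(R1)]
\item The numbers satisfy $\Sot$.
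\item Each ray is an injection from the short numbers to the points, and different rays are different functions. There is a ray, and every point is a value of some ray.
\item If $\rho$ is a ray and $s$ is an eventual shift, then $\rho\circ s$ is a ray, and $\rho=\rho'\circ s$ for some ray $\rho'$.
\item Any two rays have the form $\rho\circ s_1$ and $\rho\circ s_2$ for a single ray $\rho$ and eventual shifts $s_1,s_2$.
\item Taking components is a bijection from the pairs onto the product of the rays and the numbers.
\end{enumerate}

\begin{lemma}\label{rayseq}
$\Ray$ is sequential. It has an interpretation in $\Sot$ whose numbers are a copy of the original ones.
\end{lemma}

\begin{proof}
Relative to a ray $\rho$, a number can serve as a name for a number, a point $\rho(x)$, a ray $\rho\circ s$ or a pair $(\rho\circ s,c)$. In names, arguments of rays and the data specifying $s$ are written in unary. Let $x\in y$ mean that $y$ is a pair $(\rho,c)$, where $c$ codes a sequence containing a name of $x$ relative to $\rho$. Every element that is not a pair is then an empty set. To adjoin $x$ to $(\rho,c)$, use (R2) and (R4) to find $\rho'$ such that $\rho=\rho'\circ s$ and $x$ has a name relative to $\rho'$. Convert the names in $c$ using $s$, which is a polynomial-time operation, and append a name of $x$.

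For the interpretation, let the points be the positive and negative integers, together with $0$, whose absolute value is short. Let the rays be the injections from short numbers to points that are coded on an initial interval and are translations afterwards. In (R3), define $\rho'$ outside the range of $s$ by unused negative values. In (R4), take $\rho(x)=x-t$ for a large enough short $t$. The other axioms are immediate.
\end{proof}

\paragraph{Swaps.}
Work in a model of $\Ray$. A \emph{base} is the range of a ray. A \emph{list} is the restriction of a ray to an interval $[0,a)$ with $a$ short. A \emph{finite set} is a set $\rho[D]$ with $D$ coded, and its \emph{size} is the cardinality of $D$ computed in the model. Two lists $e,e'$ of the same length $a$ with disjoint ranges determine a \emph{swap of size $a$}. It exchanges $e(x)$ with $e'(x)$ for $x<a$ and fixes all other points. A swap of size $1$ is a transposition.

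By (R4), any finitely many rays factor through one ray. Statements about them thereby reduce to polynomial-time manipulations of coded sequences, which are available in $\Sot$. This gives the following facts.
\begin{itemize}
\item Size is well defined and additive, and each finite set is the range of a list.
\item Finite sets are closed under union, intersection and difference. Bases are closed under union, intersection, and addition or removal of a finite set. The difference of two bases is finite.
\item If the range of a ray $\rho_1$ is contained in that of $\rho_2$, then $\rho_1=\rho_2\circ s$ for an eventual shift $s$.
\item Outside any base there are finite sets of every short size, by the second half of (R3).
\item The composition of a swap with a ray is a ray. So each swap extends uniquely to an automorphism fixing the numbers, and this automorphism is definable uniformly in the swap.
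\end{itemize}

We say that an element is \emph{over} a base $S$ if it is a number, a point of $S$, a ray with range in $S$, or a pair with such a ray. Any finitely many elements are over one base. Two automorphisms that fix the numbers and agree on $S$ agree on all elements over $S$. Let $G_S$ be the group generated by the swaps that fix $S$ pointwise.

\begin{lemma}\label{swaps}
Let $S$ and $S'$ be bases.
\begin{enumerate}[(a)]
\item $G_{S\cap S'}$ is generated by $G_S\cup G_{S'}$.
\item Two swaps of the same size in $G_S$ are conjugate in $G_S$.
\item Let $\gamma$ be an automorphism with $\gamma^2=\mathrm{id}$. Then $\gamma$ fixes all numbers, and it agrees on $S$ with a swap that moves only points moved by $\gamma$. If all points moved by $\gamma$ lie in $S$, then $\gamma$ is a swap.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\sigma$ be a swap fixing $S\cap S'$ pointwise. Let $\tau$ exchange $S\setminus S'$ with a finite set disjoint from $S\cup S'$ and from the points moved by $\sigma$. Then $\tau\in G_{S'}$ and $\tau\sigma\tau\in G_S$.

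(b) If the two swaps move disjoint sets, conjugate by the swap that exchanges the lists defining one with the lists defining the other. In general, pass through a third swap on fresh points.

(c) An involutive automorphism of a linear order is the identity, so $\gamma$ fixes the numbers. Let $\rho$ be a ray with range $S\cup\gamma[S]$. Then $\gamma\circ\rho$ is a ray with the same range, so it equals $\rho\circ s$ for an eventual shift $s$. Since $s\circ s=\mathrm{id}$, the shift $s$ is eventually the identity. Thus the permutation that agrees with $\gamma$ on $S\cup\gamma[S]$ and fixes all other points is a swap.
\end{proof}

\paragraph{Verification of solidity.}
Let $\MM,\NN,\MM'\vDash\Ray$ and $\iota$ be as in the definition of solidity. We write $G_S$ for the groups of $\MM$ and $H_U$ for the corresponding groups of $\NN$.

Choose a base $Q$ of $\NN$ such that the parameters of the interpretation of $\MM'$ are over $Q$. Let $\bar q$ consist of these parameters and a ray with range $Q$. Choose a base $P$ of $\MM$ such that representatives of $\bar q$, and all parameters used to define $\NN$ and $\iota$, are over $P$.

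An automorphism $\gamma$ of $\NN$ that fixes $\bar q$ acts on $\MM'$, and through $\iota$ on $\MM$. If $\pi$ is the partial surjection from $\NN$ to $\MM$ sending representatives of $\iota(x)$ to $x$, then $\pi(\gamma y)=\gamma\pi(y)$. Each $g\in G_P$ induces an automorphism of $\NN$ fixing $\bar q$. The resulting action on $\MM$ is $g$ again, because $g$ fixes the parameters of $\iota$. Thus $G_P$ and $H_Q$ both act on both models. They are generated by involutions, so they fix the numbers of both.

A base $U\supseteq Q$ of $\NN$ \emph{supports} $x\in\MM$ if $H_U$ fixes $x$. Every $x$ has a support, since $x=\pi(y)$ for some $y$, and $y$ is over some base. Supports of $x$ are closed under intersection by Lemma \ref{swaps}(a). If $U$ supports $x$ and $\gamma\in G_P\cup H_Q$, then $\gamma[U]$ supports $\gamma x$. A support of a ray supports all its values. In the other direction, each base of $\NN$ is fixed pointwise by $G_S$ for some base $S\supseteq P$: take $S$ such that a representative of an enumerating ray is over $S$.

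\begin{lemma}\label{support}
Let $x\in\MM$.
\begin{enumerate}[(a)]
\item If a swap $g\in G_P$ fixes a support of $x$ pointwise, then $gx=x$.
\item If $S\supseteq P$ is a base and $G_S$ fixes $x$, then $x$ has a support that $G_S$ fixes pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $U$ be the support, and let $x=\pi(y)$. By Lemma \ref{swaps}(c) in $\NN$, there is a swap $h\in H_U$ with $hy=gy$. Hence $gx=hx=x$.

(b) Take any support $U$ of $x$, and a base $S_1\supseteq S$ such that $G_{S_1}$ fixes $U$ pointwise. Let $g\in G_S$ exchange $S_1\setminus S$ with a finite set outside $S_1$. Then $g[U]$ supports $gx=x$, so $U\cap g[U]$ supports $x$. This base is fixed pointwise by $G_{S_1}$ and by $G_{g[S_1]}$. Since $S_1\cap g[S_1]=S$, Lemma \ref{swaps}(a) shows that it is fixed pointwise by $G_S$.
\end{proof}

\begin{lemma}\label{points}
There are a base $Q^*\supseteq Q$ of $\NN$ and an $\MM$-definable bijection $f$ from the points of $\MM$ outside $P$ onto the points of $\NN$ outside $Q^*$, such that conjugation by $f$ maps the swaps in $G_P$ onto the swaps in $H_{Q^*}$.
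\end{lemma}

\begin{proof}
In this proof $u,u',w$ range over the points of $\MM$ outside $P$.

\emph{Step 1: disjoint supports.} Apply Lemma \ref{support}(b) to a ray with range $P$. This gives a base $Q_0$ that supports all points of $P$ and is fixed pointwise by $G_P$. Fix a point $u_0\notin P$. By the same lemma, $u_0$ has a support $U_{u_0}$ fixed pointwise by $G_{P\cup\{u_0\}}$, and we may enlarge it to include $Q_0$. For $u\ne u_0$, let $U_u$ be the image of $U_{u_0}$ under the transposition $(u_0\,u)$. Then $U_u$ supports $u$ and is fixed pointwise by $G_{P\cup\{u\}}$.

Let $Q^*$ be the set of points of $U_{u_0}$ fixed by $G_P$. It includes $Q_0$ and is included in every $U_u$. If $u\ne u'$, then $G_P$ fixes $U_u\cap U_{u'}$ pointwise by Lemma \ref{swaps}(a), so $U_u\cap U_{u'}=Q^*$. Hence $Q^*$ is a base. The sets $R_u=U_u\setminus Q^*$ are pairwise disjoint finite sets of $\NN$. They all have the same size, because $G_P$ fixes the numbers of $\NN$. Lemma \ref{support}(a), applied to $(u\,u')$, shows that
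\begin{equation}\label{nosupport}
Q^*\text{ supports no point outside }P.
\end{equation}
In particular, each $R_u$ is nonempty. Note also that a swap in $H_{Q^*}$ fixes every point of $P$, and that it fixes $w$ if it moves no point of $R_w$.

\emph{Step 2: the sets $R_u$ are singletons.} Fix $u\ne u'$, and let $h$ be a swap of $\NN$ that exchanges $R_u$ with $R_{u'}$ and moves no other points. If $hu=u$, then $U_u$ and $h[U_u]=U_{u'}$ both support $u$, contrary to \eqref{nosupport}. So $hu\ne u$.

Split $h$ into swaps $h_1h_2h_3$, where $h_1$ and $h_2$ have the same size and $h_3$ has size $0$ or $1$. Each factor acts on the points of $\MM$ either trivially or as $(u\,u')$. The swaps $h_1$ and $h_2$ are conjugate in $H_{Q^*}$, so both act trivially or neither does. In either case $h_1h_2$ acts trivially. Thus $h_3$ is a transposition that acts nontrivially on the points of $\MM$.

By Lemma \ref{swaps}(b), every transposition $(v\,v')\in H_{Q^*}$ therefore moves at least two points of $\MM$. By the last sentence of Step 1, $\{v,v'\}$ meets two different sets $R_w$. As $v,v'$ were arbitrary distinct points outside $Q^*$, each $R_u$ is a singleton $\{f(u)\}$, and $f$ is a bijection onto the points outside $Q^*$. It is $\MM$-definable, since $f(u)$ is the image of $f(u_0)$ under $(u_0\,u)$.

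\emph{Step 3: swaps correspond.} Let $\gamma\in G_P\cup H_{Q^*}$. Both $Q^*\cup\{\gamma f(u)\}$ and $Q^*\cup\{f(\gamma u)\}$ support $\gamma u$. By \eqref{nosupport},
\[\gamma f(u)=f(\gamma u).\]
Let $g\in G_P$ be a swap whose moved points lie in a base $S$. Choose $U\supseteq Q^*$ supporting a ray with range $S$. For $u\in S\setminus P$, the base $U\cap U_u$ supports $u$, so $f(u)\in U$ by \eqref{nosupport}. Hence $g$ acts on $\NN$ as an involution whose moved points lie in $U$. By Lemma \ref{swaps}(c), it is a swap of $\NN$.

Conversely, let $h\in H_{Q^*}$ be a swap whose moved points lie in a base $U$. Choose $S\supseteq P$ such that $G_S$ fixes $U$ pointwise. If $u\notin S$, some transposition in $G_S$ moves $u$ and hence $f(u)$, so $f(u)\notin U$. Thus the points of $\MM$ moved by $h$ lie in $S$. By Lemma \ref{swaps}(c), $h$ acts on $\MM$ as a swap.
\end{proof}

\begin{lemma}\label{raysolid}
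There is an $\MM$-definable isomorphism $\MM\to\NN$.
\end{lemma}

\begin{proof}
Take $f$ and $Q^*$ from Lemma \ref{points}. Until the last paragraph, all finite sets, lists and swaps lie outside $P$ or outside $Q^*$.

\emph{Sizes.} A set is finite exactly when it is the intersection of the sets of points moved by two swaps. So $f$ maps the finite sets of $\MM$ onto those of $\NN$. Two finite sets have the same size exactly when swaps map them onto a common third set. Hence
\[j(\text{size of }X)=\text{size of }f[X]\]
defines an $\MM$-definable bijection $j$ between the short numbers of the two models. It preserves $0$, $1$ and addition, and therefore the order.

\emph{Lists.} Let $e$ be a list of $\MM$ of length $a>0$, with range $X$. The cycle $c\colon e(x)\mapsto e(x+1\bmod a)$ is the product of the two swaps induced by $x\mapsto-x$ and $x\mapsto1-x$ modulo $a$. So $c'=fcf^{-1}$ is a product of two swaps of $\NN$. No nonempty proper finite subset of $X$ is $c$-invariant, so the same holds for $f[X]$ and $c'$. In $\Sot$, the orbit of an element under a coded permutation is enumerated by a coded sequence. Therefore $e'(y)=(c')^y(f(e(0)))$, for $y<j(a)$, is a list of $\NN$ enumerating $f[X]$.

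The sets $e[[0,x)]$ are exactly the finite $Y\subseteq X$ with $Y\setminus\{e(0)\}\subseteq c[Y]$, and likewise for $e'$ and $c'$. So $f$ maps $e[[0,x)]$ onto $e'[[0,j(x))]$, which gives $f\circ e=e'\circ j$. The same argument applies to $f^{-1}$. Thus $e\mapsto f\circ e\circ j^{-1}$ is a bijection between the lists of the two models.

\emph{Numbers.} A set $D\subseteq[0,a)$ is coded if and only if $e[D]$ is finite. Hence $j$ maps the coded sets of $\MM$ onto those of $\NN$. For short $x>0$ and $y$, we have $x\mid y$ exactly when $y$ lies in every coded set that contains $0$ and is closed under adding $x$ within $[0,y]$. So $j$ preserves divisibility. It then preserves multiplication, by the classical identities $\operatorname{lcm}(x,x+1)=x^2+x$ and $(x+y)^2=x^2+2xy+y^2$.

Thus $j$ is an isomorphism between the two-sorted structures of short numbers and coded sets. Identify each number with the set of positions of its digits $1$. The operations of $\Sot$, and the map taking a short number to its digit set, are definable in the two-sorted structure by fixed formulas. This is part of the RSUV isomorphism between $\Sot$ and $\mathrm V^1$ \cite[Chapter VIII]{CN}. So $j$ extends to an $\MM$-definable isomorphism between the numbers of $\MM$ and those of $\NN$.

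\emph{Rays and pairs.} Choose rays $\rho$ of $\MM$ and $\rho^*$ of $\NN$ with ranges $P$ and $Q^*$. Extend $f$ to all points by $f(\rho(x))=\rho^*(j(x))$. The rays of $\MM$ are exactly the functions $(e^\frown\rho)\circ s$, where $e$ is a list outside $P$, $s$ is an eventual shift and $\frown$ is concatenation. The same description holds in $\NN$ with $\rho^*$ and $Q^*$. Hence $\eta\mapsto f\circ\eta\circ j^{-1}$ is a bijection between the rays. Mapping pairs componentwise completes an $\MM$-definable isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Lemma \ref{raysolid} shows that $\Ray$ is solid. Lemma \ref{rayseq} gives sequentiality. It also shows that every model of $V$ uniformly interprets a model of $\Ray+V$ with the same numbers, which gives interpretability and conservativity. Since $\mathrm Q$ interprets $\Sot$, it interprets $\Ray$.

Finally, let $W$ be finitely axiomatized and sequential. By Fact \ref{existence}(b), $W$ is mutually interpretable with $\Sot+\Con_r(W)$ for large $r$. Hence it is mutually interpretable with the solid theory $\Ray+\Con_r(W)$.
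\end{proof}

\section{Conclusions and open problems}\label{concl}

Theorem \ref{main} shows that each $\IS n+\exp$ has a solid extension below $\PA$ in its own degree of local interpretability. In particular, $\PA$ is not a minimal solid theory even in the weak sense, proposed in \cite{GKL}, of interpretability model by model. Theorem \ref{finite} shows that solidity places no restriction on the interpretability degree of a finitely axiomatized sequential theory.

One natural strengthening is not proved here. Our interpretation of $T_{n,m}$ in $A_n$ uses a tower of exponentials whose height grows with $m$, so it does not give a single interpretation of $T_n$.

\begin{question}
Does $\IS n+\exp$ interpret a solid theory lying between $\IS n+\exp$ and $\PA$?
\end{question}

The isomorphism in Lemma \ref{raysolid} depends on the choice of two rays. The definition of solidity in \cite{E16,GKL} allows this, but the stricter one in \cite{EL24} does not.

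\begin{question}
Is there a consistent finitely axiomatized sequential theory that is solid in the stricter sense?
\end{question}

\begin{thebibliography}{99}

\bibitem{CN} S.~Cook and P.~Nguyen, \emph{Logical Foundations of Proof Complexity}, Cambridge University Press, 2010.

\bibitem{E16} A.~Enayat, Variations on a Visserian theme, in \emph{Liber Amicorum Alberti}, College Publications, 2016. arXiv:1702.07093.

\bibitem{E26} A.~Enayat, Hamid Lessan's models of arithmetic, arXiv:2611.41073, 2026.

\bibitem{EL24} A.~Enayat and M.~Łełyk, Categoricity-like properties in the first order realm, \emph{Journal for the Philosophy of Mathematics} 1 (2024), 63--98.

\bibitem{EL26} A.~Enayat and M.~Łełyk, Corrigendum \& addendum to ``Categoricity-like properties in the first order realm'', arXiv:2603.06711, 2026.

\bibitem{GM} E.~Glazer and T.~Meadows, Loose inductive set theories, arXiv:2610.41862, 2026.

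\bibitem{GKL} P.~Gruza, L.~A.~Kołodziejczyk and M.~Łełyk, Tightness and solidity in fragments of Peano Arithmetic, arXiv:2512.09120, 2025.

\bibitem{HP} P.~Hájek and P.~Pudlák, \emph{Metamathematics of First-Order Arithmetic}, Springer, 1993.

\bibitem{K91} R.~Kaye, \emph{Models of Peano Arithmetic}, Oxford University Press, 1991.

\bibitem{K95} R.~Kaye, The theory of $\kappa$-like models of arithmetic, \emph{Notre Dame Journal of Formal Logic} 36 (1995), 547--559.

\bibitem{P85} P.~Pudlák, Cuts, consistency statements and interpretations, \emph{Journal of Symbolic Logic} 50 (1985), 423--441.

\bibitem{V06} A.~Visser, Categories of theories and interpretations, in \emph{Logic in Tehran}, Lecture Notes in Logic 26, 2006, 284--341.

\bibitem{V18} A.~Visser, The interpretation existence lemma, in \emph{Feferman on Foundations}, Springer, 2017, 101--144.

\bibitem{V19} A.~Visser, The small-is-very-small principle, \emph{Mathematical Logic Quarterly} 65 (2019), 453--478. arXiv:1805.01178.

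\end{thebibliography}

\end{document}
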